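# Isentropes of real polynomials are connected: a proof without the rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlovski proved that the level sets of topological entropy are connected in every space of real multi-interval polynomial maps with all critical points real. His proof, like the earlier one of Bruin and van Strien for a single interval, rests on the Kozlovski–Shen–van Strien rigidity theorem. We give a short proof that avoids it. The main tools are Teichmüller's theorem for a finitely punctured sphere and Borsuk's theorem that odd maps have odd degree.

## 1. Introduction

For $d\ge1$ and $s=\pm1$, consider the real polynomials $p$ with

$$p'(x)=s\,a\prod_{j=1}^{d-1}(c_j-x),\qquad a>0,\qquad 0=c_0\le c_1\le\dots\le c_d=1. \tag{1}$$

The points $c_j=c_j(p)$, $0\le j\le d$, are the *nodes* of $p$. Put $\tau_j=(1-(-1)^js)/2\in\{0,1\}$. Let $P(d,s)$ be the set of polynomials (1) that map $[0,1]$ into itself and satisfy $p(0)=\tau_0$ and $p(1)=\tau_d$.

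Let $I=I_1\sqcup\dots\sqcup I_N$ be a disjoint union of copies of $[0,1]$. Fix a self-map $\sigma$ of $\{1,\dots,N\}$, degrees $d_k$ and signs $s_k$. Consider the maps $f:I\to I$ whose components $f_k:I_k\to I_{\sigma(k)}$ belong to $P(d_k,s_k)$. They all agree on $\partial I$. Fix also a set $\mathsf b$, possibly empty, of periodic orbits in $\partial I$, and require these orbits to have multiplier of modulus at least $1$.

The resulting space is Kozlovski's $\mathcal P_{\mathcal X}$, where $\mathcal X$ stands for the data and $d_k=l(k)+1$ in his notation. As in [K, §§3–4] and [MTr], the data fix the boundary values and the signs of the leading coefficients. We write $h$ for topological entropy and count the empty set as connected.

**Theorem.** *For all data $\mathcal X$ and all $t_1\le t_2$, the set $\{f\in\mathcal P_{\mathcal X}:t_1\le h(f)\le t_2\}$ is connected.*

The case $t_1=t_2$ is the main result of [K], Theorem 1 there.

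**Earlier work.** For quadratic maps the result is due to Douady, Hubbard, Milnor, Sullivan and Thurston; see [MTh], and [Ts] for another proof. Milnor conjectured it in every degree. Milnor and Tresser [MTr] proved the cubic case using a theorem of Heckman, and Radulescu [R] treated compositions of two quadratic maps. Bruin and van Strien [BvS] proved the conjecture in every degree, for maps of one interval with simple critical points.

The simplest previous general proof that I know is Kozlovski's [K]. It uses a quotient of the space of constant-slope maps and an induction over renormalizations. Both [BvS] and [K] need the connectedness of partial conjugacy classes. That fact depends on the rigidity theorem of [KSS] and on a deformation theory for attracting and parabolic basins.

**What is new.** The contribution is the proof, which uses none of these ingredients. The parameter space is convex in suitable coordinates, so it suffices to show that $\{h<t\}$ and $\{h>t\}$ are connected. Each strict inequality is certified by a *finite* set: precritical points in the first case, and a periodic orbit in the second. A single degree argument (Lemma 3) lets us move the critical values while keeping such a certificate.

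Theorem 2 of [K], which extends the formulation of [BvS], is a separate statement in which maps with multiple critical points are removed. Section 8 obtains it for all but countably many entropy levels. I do not claim a new proof of it at the remaining levels.

## 2. Classical tools

We use the measurable Riemann mapping theorem, the basic properties of the Brouwer degree, and Borsuk's theorem that an odd map $S^{n-1}\to\mathbb R^n\setminus\{0\}$ has odd degree [De, §§3–4]. We also use the following results.

**Teichmüller's theorem** (see [H]). Call a quasiconformal homeomorphism of $\mathbb C$ *real* if it commutes with complex conjugation and fixes $0$ and $1$. Such a map is increasing on $\mathbb R$.

**(T)** *Let $\{0,1\}\subset A\subset[0,1]$ be finite, and let $e:A\to[0,1]$ be strictly increasing and fix $0$ and $1$. Exactly one real quasiconformal extension $H$ of $e$ has least dilatation $K(H)$. Either $H$ is the identity, or its Beltrami coefficient is $\kappa\bar\varphi/|\varphi|$, where $0<\kappa<1$ and $\varphi\not\equiv0$ is a rational function vanishing to order at least $3$ at $\infty$. For fixed $|A|$, the map $H$ depends continuously on $A$ and $e(A)$.*

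This is the usual theorem for the sphere punctured at $A\cup\{\infty\}$. The real extensions lie in one isotopy class, by the Alexander trick in a half-plane. The extremal map of that class is real because it is unique. Continuity, in the locally uniform topology, follows from uniqueness and compactness of normalized quasiconformal maps.

**Entropy of interval maps.** Let $F$ be a continuous self-map of $[0,1]$.

**(E1)** *Entropy is continuous on the polynomial self-maps of $[0,1]$ of bounded degree* ([Mi]; see also [MTr, §4]).

**(E2)** *If $F$ is piecewise strictly monotone and $\ell$ counts maximal intervals of monotonicity, then $h(F)=\lim_n\frac1n\log\ell(F^n)=\inf_n\frac1n\log\ell(F^n)$* [MS].

For a periodic orbit $O$ of $F$, call the intervals between consecutive points of $O$ its *gaps*. The transition matrix of $O$ has entry $1$ at $(J,J')$ if the gap $J'$ lies between the images of the endpoints of the gap $J$, and entry $0$ otherwise. Let $h(O)$ be the logarithm of its spectral radius, with $h(O)=0$ for a fixed point. This number depends only on the permutation of the ordered set $O$.

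**(E3)** *$h(F)=\sup_O h(O)$, the supremum being over the periodic orbits of $F$* (Takahashi, Block–Coven; see [ALM, §4.4]).

## 3. Coordinates

The following parametrization goes back to Davis [Da]; see also [MTr, §3 and Appendix A]. We include a proof that covers multiple critical points.

**Lemma 1.** *The node values $v_j=p(c_j)$ define a homeomorphism from the polynomials (1) onto the nonconstant vectors $(v_0,\dots,v_d)$ with $s(-1)^j(v_{j+1}-v_j)\ge0$ for all $j$. We have $v_j=v_{j+1}$ if and only if $c_j=c_{j+1}$. Where the nodes are distinct, this map is an analytic diffeomorphism.*

*Proof.* Fix $p(0)$, and put $\lambda_j=a(c_{j+1}-c_j)$ and $u_j=|v_{j+1}-v_j|$. Then $\lambda\mapsto u$ is a continuous self-map of $[0,\infty)^d\setminus\{0\}$. It is homogeneous of degree one, hence proper, and $u_j=0$ exactly when $\lambda_j=0$.

Consider a tangent vector to an open face along which all $v_j$ are stationary. The variation $\dot p$ vanishes to order at least $m$ at each interior zero of $p'$ of multiplicity $m$. It vanishes to order at least $m+1$ at each endpoint where $p'$ has multiplicity $m\ge0$. This gives $d+1$ zeros, so $\dot p=0$, and then $\dot\lambda=0$.

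Thus each open face is mapped to itself by a proper local diffeomorphism, which is a diffeomorphism because the face is convex. The whole map is therefore a proper continuous bijection. ∎

**Until the last two steps of Section 7, assume that $\sigma(k)=k+1 \pmod N$ and $\mathsf b=\emptyset$.** Write $P$ for $\mathcal P_{\mathcal X}$. Assume also that $D=\prod d_k\ge2$, since otherwise $P$ is a point. We have $Nh(f)=\max_k h(f^N|I_k)$, so (E1) and (E2) carry over to these maps.

In the coordinates of Lemma 1, $P$ is convex and its closure $Q$ is a compact convex polytope. The points of $Q\setminus P$ are the maps with a constant component $f_k$, which can occur only for even $d_k$. Near such a map $|(f^N)'|<1$, so

$$h=0\ \text{ on a neighbourhood of } Q\setminus P. \tag{2}$$

Let $T\in P$ be the map with $v_j=\tau_j$ in every component. Its components are rescaled Chebyshev polynomials.

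## 4. Moving a finite piece of the dynamics

Regard each $I_k$ as lying in its own copy of $\mathbb C$. The maps below are $N$-tuples, and we usually omit the index $k$.

Fix $f\in P$ and a finite set $A$ with $\partial I\subset A\subset I$. Let $X$ be the union of $A$ and the nodes of $f$. Let $M$ be the set of real functions $y$ on $X$ such that

- $y=f$ on $\partial I$;
- $y(x')-y(x)$ has the same nonzero sign as $f(x')-f(x)$ whenever $x,x'$ are consecutive points of some $X\cap I_k$.

The values of $y$ on $X\cap I_k$ are regarded as points of the $(k+1)$st plane. The set $M$ is open and convex in $\mathbb R^{X\setminus\partial I}$. It is preserved by postcomposition with real quasiconformal maps.

For each $y\in M$ there is exactly one pair $(g_y,e_y)$, where $g_y$ is a tuple of polynomials (1) and $e_y$ maps each $X\cap I_k$ strictly increasingly into $I_k$, such that

$$e_y(c_j(f))=c_j(g_y)\ \text{ for all } j,\qquad g_y\circ e_y=y. \tag{3}$$

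Indeed, Lemma 1 determines $g_y$ from its node values $y(c_j(f))$, and $e_y$ is then found by inverting $g_y$ between consecutive nodes. The pair depends continuously on $y$. If $y$ takes values in $[0,1]$, then $g_y\in P$. The point $y_0=f|X$ corresponds to $(f,\mathrm{id})$.

For $y,z\in M$, let $H_{yz}$ be the tuple of extremal maps given by (T) with

$$H_{yz}\circ e_y=e_z\quad\text{on }A.$$

It depends continuously on $(y,z)$. By uniqueness, $H_{yy}=\mathrm{id}$ and $H_{zy}=H_{yz}^{-1}$.

The next proof is the classical pullback argument of Sullivan and Thurston [MTh, DH], applied to a finite set that need not be invariant.

**Lemma 2.** *If $H_{yz}\circ y=z$, then $y=z$.*

*Proof.* Write $H=H_{yz}$. By the measurable Riemann mapping theorem,
$$H\circ g_y=g\circ\tilde H,$$
where each $\tilde H_k$ is real quasiconformal with $K(\tilde H_k)=K(H_{k+1})$, and each $g_k$ is holomorphic. Then $g$ is a tuple of polynomials (1), whose nodes are the $\tilde H$-images of the nodes of $g_y$.

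Since $g\circ\tilde H\circ e_y=H\circ y=z$, uniqueness in (3) gives $g=g_z$ and $\tilde H\circ e_y=e_z$. So $\tilde H_k$ competes with the extremal map $H_k$, and
$$K(H_k)\le K(\tilde H_k)=K(H_{k+1}).$$
Going around the cycle forces equality throughout. By (T), $\tilde H=H$.

Hence the Beltrami coefficient of $H_1$ is invariant under the return map $G=g_y^N$ of the first plane, a polynomial of degree $D$. Suppose that $H_1\ne\mathrm{id}$, and take $\varphi$ from (T). Invariance means that the rational function $(\varphi\circ G)(G')^2/\varphi$ is positive almost everywhere, so it is a nonzero constant. But if $\varphi$ vanishes to order $m\ge3$ at $\infty$, this function vanishes there to order $(m-2)(D-1)>0$.

So $H_1=\mathrm{id}$. All the dilatations therefore equal $1$, and $H=\mathrm{id}$. Thus $z=y$. ∎

Put $H_z=H_{y_0z}$, and define a continuous map
$$\Phi:M\to M,\qquad \Phi(z)=H_z^{-1}\circ z.$$
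Then $\Phi(y_0)=y_0$, and

$$H_z=e_z\quad\text{and}\quad g_z\circ H_z=H_z\circ\Phi(z)\qquad\text{on }A. \tag{4}$$

Thus on $A$ the function $\Phi(z)$ is the map $g_z$, read in the coordinate $H_z$.

**Lemma 3.** *Let $U$ be an open subset of $Q$ containing $f$, and let $y_1:X\to[0,1]$ agree with $f$ on $\partial I$. Write $[y_0,y_1]$ for the straight segment from $y_0$ to $y_1$. If*
$$C=\{z\in M:\ \Phi(z)\in[y_0,y_1],\ g_z\in U\}$$
*is compact, then $y_1\in\Phi(C)$.*

*Proof.* Since $y_0\in C$, we may assume $y_1\ne y_0$. Put
$$\Delta(y,z)=H_{zy}\circ z-y\ \in\ \mathbb R^{X\setminus\partial I}.$$
By Lemma 2, $\Delta(y,z)\neq0$ for $y\ne z$. In particular $\Phi^{-1}(y_0)=\{y_0\}$.

The maps $H_{yz}$ and $H_{zy}$ are increasing and mutually inverse. So corresponding coordinates of $\Delta(y,z)$ and $\Delta(z,y)$ either both vanish or have opposite signs. Consequently, for $u$ on a small sphere about $0$, the homotopy
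$$\Delta(y_0-\theta u,\ y_0+u)-\theta\,\Delta(y_0+u,\ y_0-\theta u),\qquad 0\le\theta\le1,$$
never vanishes. At $\theta=0$ it equals $\Phi(y_0+u)-y_0$, and at $\theta=1$ it is odd in $u$. By Borsuk's theorem, the local degree of $\Phi$ at $y_0$ is odd. (This homotopy is modelled on the usual degree proof of invariance of domain.)

If $\Phi(z)\in[y_0,y_1]$, then $z=H_z\circ\Phi(z)$ takes values in $[0,1]$, so $g_z\in Q$. Therefore $C$ is relatively open in the closed subset $\Phi^{-1}[y_0,y_1]$ of $M$. Being compact, $C$ has a bounded open neighbourhood $W$ with $\overline W\subset M$ and $\overline W\cap\Phi^{-1}[y_0,y_1]=C$. The segment misses $\Phi(\partial W)$, so
$$\deg(\Phi,W,y_1)=\deg(\Phi,W,y_0)\ne0.$$
Hence $y_1$ has a preimage in $W$, and this preimage lies in $C$. ∎

## 5. Lowering a critical value

**Proposition 4.** *For every $t>0$, the set $\{g\in Q:h(g)<t\}$ is connected.*

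*Proof.* If some $d_k$ is even, let $B=Q\setminus P$. This is a union of faces of $Q$ with a common point. If all $d_k$ are odd, let $B$ be the set of maps that are monotone on each $I_k$. This is the face where $v_j=v_{j+1}$ for all odd $j<d_k$, in every component.

In both cases $B$ is connected, $h=0$ on $B$, and every map outside $B$ lies in $P$ and has a turning point. It suffices to show that every component $U$ of $\{h<t\}$ meets $B$.

Suppose that $U$ does not. The set $U$ is open in $Q$ and closed in $\{h<t\}$. Hence $\overline U$ also misses $B$, and $\overline U\subset P$.

*The finite set.* For $g\in P$, let $A_1(g)$ be the set of nodes, and put $A_{m+1}(g)=A_1(g)\cup g^{-1}(A_m(g))$, taking preimages in $I$. These sets increase with $m$, and
$$\ell(g^n)\le|A_n(g)|\le|A_1(g)|\sum_{m=0}^{n-1}\ell(g^m).$$
So (E2) gives

$$h(g)=\inf_n\tfrac1n\log|A_n(g)|. \tag{5}$$

Choose $n$ such that $|A_n(g)|<\exp(nt)$ for some $g\in U$. Then choose $f\in U$ **minimizing** $|A_n(f)|$. We apply Section 4 with $A=X=A_n(f)$.

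Let $c$ be a turning point of $f$. Obtain $y_1$ from $y_0=f|X$ by moving the value at $c$ towards the values at its two neighbours in $X$, until it first equals one of them. Then $y_1\notin M$, so $y_1\notin\Phi(C)$. We contradict Lemma 3 by proving that $C$ is compact.

*No new preimages appear.* Let $z\in C$, and write $g=g_z$, $H=H_z$, $y=\Phi(z)$ and $c_j=c_j(f)$. We claim that

$$A_m(g)\subset H(A_m(f))\qquad(1\le m\le n). \tag{6}$$

For $m=1$ this follows from (3) and (4). Assume it for some $m<n$, and let $x'\in A_{m+1}(g)$ not be a node. Then $H(c_j)<x'<H(c_{j+1})$ for some $j$, and $g(x')=H(w)$ for some $w\in A_m(f)$.

By (4), $w$ lies strictly between $y(c_j)$ and $y(c_{j+1})$. By the choice of $y_1$, it then lies strictly between $f(c_j)$ and $f(c_{j+1})$. So $w=f(x)$ for some $x\in(c_j,c_{j+1})$, and $x\in A_{m+1}(f)\subset A$. Since $x\ne c$, (4) gives $g(H(x))=H(w)=g(x')$. The map $g$ is injective between consecutive nodes, so $x'=H(x)$. This proves (6).

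*Compactness.* Let $z_i\in C$. After passing to a subsequence, $g_{z_i}\to g\in\overline U\subset P$ and $e_{z_i}\to e$, where $e$ is weakly increasing and $e(c_j(f))=c_j(g)$.

Every point of $A_m(g)$ is a limit of points of $A_m(g_{z_i})$. This follows by induction on $m$, because nodes move continuously and a preimage that is not a node persists by the implicit function theorem. Thus (6) gives $A_n(g)\subset e(A)$, and
$$|A_n(g)|\le|e(A)|\le|A|<\exp(nt).$$

By (5), $h(g)<t$, so $g\in U$. The minimality of $|A|$ now forces $e$ to be injective. Hence $z=g\circ e$ belongs to $M$, with $g_z=g$ and $z_i\to z$. By continuity of $\Phi$, we have $z\in C$. ∎

## 6. Raising the critical values

**Proposition 5.** *For every $t\ge0$, the set $\{g\in Q:h(g)>t\}$ is connected.*

*Proof.* We show that every component $U$ contains $T$.

The maps with distinct nodes are dense in $Q$. On them, each equation $f^m(c_j)=c_j$ for a critical point $c_j$ is analytic in the node values, and it fails at $T$. By Baire's theorem we can choose $f\in U$ with distinct nodes and no periodic critical point.

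*The finite set.* By (E3), some return map $F=f^N|I_k$ has a periodic orbit $O$ with $h(O)>Nt$. Choose such an orbit of $F$ with **least** period. Since $h(O)>0$, we have $|O|\ge3$.

The orbit $O$ does not split into pairs of adjacent points that are permuted by $F$. If it did, the intervals spanned by the pairs would cover one another cyclically. They would then contain a periodic orbit $O'$ with one point in each interval. The transition matrix of $O$ would be block triangular, with diagonal blocks a permutation matrix and the transition matrix of $O'$. So $h(O')=h(O)$, contradicting minimality.

Let $\hat O$ be the full $f$-orbit of $O$. It contains no critical point, and it contains no endpoint because $|O|\ge3$. We apply Section 4 with $A=\hat O\cup\partial I$.

Define $y_1=f$ on $A$, and $y_1(c_j(f))=\tau_j$ at the critical points. This raises the maxima to $1$ and lowers the minima to $0$, so $[y_0,y_1]\subset M$. For $z\in C$, equation (4) reads

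$$g_z\circ e_z=e_z\circ f\quad\text{on }A. \tag{7}$$

*Compactness.* Let $z_i\in C$. After passing to a subsequence,
$$g_{z_i}\to g\in\overline U,\qquad e_{z_i}|A\to e,\qquad \Phi(z_i)\to y\in[y_0,y_1].$$
Here $e$ is weakly increasing, and $g\circ e=e\circ f$ on $A$ by (7). We claim that $e$ is injective.

The set $e(O)$ is a periodic orbit of $g^N$, say of period $r$. The fibre of $e|O$ over a point $\xi\in e(O)$ consists of $q=|O|/r$ consecutive points of $O$. Their images under $e_{z_i}$ form a $q$-cycle of $g_{z_i}^{Nr}$ that shrinks to $\xi$. There are two cases.

- If $(g^{Nr})'(\xi)=0$, then for large $i$ the map $g_{z_i}^{Nr}$ strictly contracts distances on a fixed interval about $\xi$. So $q=1$.
- Otherwise, for large $i$ it is monotone on a fixed interval about $\xi$. So $q\le2$.

The value $q=2$ would split $O$ into adjacent pairs permuted by $F$, which we have excluded. So $e$ is injective on $O$. By mapping forward to $I_k$, we see that it is injective on $\hat O$. Finally, the periodic orbit $e(\hat O)$ has at least three points in $I_k$, so it misses the forward invariant set $\partial I$. This proves the claim.

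By (T), the maps $H_{z_i}$ converge to the extremal extension $H$ of $e$. Hence
$$z_i=H_{z_i}\circ\Phi(z_i)\ \longrightarrow\ z:=H\circ y\in M,$$
and by continuity $g_z=g$ and $\Phi(z)=y$. The orbit $e(O)$ has the same permutation as $O$, so (E3) gives $h(g)>t$. Thus $g\in U$ and $z\in C$. This proves that $C$ is compact.

Lemma 3 now gives $z\in C$ with $\Phi(z)=y_1$. The node values of $g_z$ are $H_z(\tau_j)=\tau_j$. So $T=g_z\in U$. ∎

## 7. Proof of the Theorem

We need two elementary facts. The first is the classical unicoherence of convex sets.

**(U)** *If a convex set $\Gamma\subset\mathbb R^n$ is the union of two relatively closed connected sets $L_1,L_2$, then $L_1\cap L_2$ is connected.*

To see this, extend any continuous function $\theta:L_1\cap L_2\to\{0,1\}$ to a continuous real function on $\Gamma$. The function equal to $\exp(i\pi\theta)$ on $L_1$ and to $\exp(-i\pi\theta)$ on $L_2$ is continuous. By convexity it equals $\exp(i\pi\psi)$ for a continuous real $\psi$. Then $\psi-\theta$ is constant on $L_1$ and $\psi+\theta$ is constant on $L_2$. So $\theta$ is constant on $L_1\cap L_2$.

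**(R)** *Let $\Gamma$ be a dense convex subset of $Q$, and let $L\subset Q$ be connected. If $L\setminus\Gamma$ lies in the interior of $L$ relative to $Q$, then $L\cap\Gamma$ is connected.*

Indeed, a small ball about a point of $L\setminus\Gamma$ meets $\Gamma$ in a nonempty convex subset of $L$. So every locally constant function on $L\cap\Gamma$ extends to a locally constant function on $L$.

**Step 1: one cycle, with $\mathsf b=\emptyset$.** In $Q$ we have
$$\{h\le t\}=\bigcap_{\varepsilon>0}\overline{\{h<t+\varepsilon\}},\qquad \{h\ge t\}=\bigcap_{\varepsilon>0}\overline{\{h>t-\varepsilon\}}.$$
By Propositions 4 and 5, these are nested intersections of compact connected sets, so they are connected. (For thresholds not covered by the propositions, the sets are empty or all of $Q$.)

The sets $\{h\le t_2\}$ and $\{h\ge t_1\}$ cover $Q$. By (U), their intersection $L$ is connected. By (2) and (R), so is $L\cap P$.

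**Step 2: one cycle, with any $\mathsf b$.** It suffices to find a continuous retraction $P\to\mathcal P_{\mathcal X}$ that preserves entropy, since it maps $L\cap P$ onto the set in the Theorem.

At each endpoint of $I$, consider the real ray pointing away from its interval. By (1), $f$ maps the ray at $x$ onto the ray at $f(x)$. In terms of distance from the endpoints, it does so by a polynomial with nonnegative coefficients and no constant term.

Let $x$ lie on an orbit in $\mathsf b$, and let $R$ be the return map of its ray. Then $\deg R\ge D\ge2$, so $R(r)/r$ increases strictly from the multiplier $R'(0)$ to $\infty$. The largest fixed point $r_*\ge0$ of $R$ therefore depends continuously on $f$. It satisfies $R'(r_*)\ge1$, and $r_*=0$ exactly when $R'(0)\ge1$.

Move $x$ outward by $r_*$. Move every endpoint that is eventually mapped to $x$ to the corresponding preimage on its own ray. Rescaling the enlarged intervals to unit length gives a map in $P$ for which the chosen boundary orbit has multiplier at least $1$.

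The added intervals are mapped homeomorphically onto one another, so the entropy is unchanged. The multiplier of any other boundary orbit is also unchanged. Doing this for each orbit in $\mathsf b$ gives the retraction.

**Step 3: general $\sigma$.** The space $\mathcal P_{\mathcal X}$ is a product. It has one factor of the kind just treated for each cycle of $\sigma$, and one connected factor $P(d_k,s_k)$ for each nonperiodic $k$. The entropy is the maximum of the entropies $h_i$ of the cyclic factors. The set in the Theorem is therefore
$$\bigcup_i\ \{\,t_1\le h_i\le t_2,\ \text{ and } h_j\le t_2\text{ for all }j\ne i\,\}.$$
Each term is a product of connected sets. Any two nonempty terms meet, because the factors can be chosen independently. So the union is connected. ∎

## 8. Maps with simple critical points

Let $\mathcal P^0_{\mathcal X}\subset\mathcal P_{\mathcal X}$ consist of the maps whose critical points are all simple.

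**Corollary.** *For all but countably many $t$, the set $\{f\in\mathcal P^0_{\mathcal X}:h(f)=t\}$ is connected.*

*Proof.* First take one cycle with $\mathsf b=\emptyset$, and call the space $P^0$. The inequalities of Lemma 1, together with $v_j\in[0,1]$, force a critical endpoint to be multiple. So $P^0$ is the set of maps with distinct nodes, a dense convex subset of $Q$. By (R) and Propositions 4 and 5, the sets $P^0\cap\{h<t\}$ and $P^0\cap\{h>t\}$ are connected.

Suppose that $t$ is not a local extreme value of $h|P^0$. This excludes only countably many $t$, because $P^0$ is second countable. The closures of the two sets in $P^0$ are then $P^0\cap\{h\le t\}$ and $P^0\cap\{h\ge t\}$. These are therefore connected, and by (U) so is their intersection. Steps 2 and 3 apply unchanged. ∎
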